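\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\Conv}{\operatorname{Conv}_{L^0}}
\newcommand{\conv}{\operatorname{conv}}

\title{The random KKM mapping principle without compact values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Mu and Tu proved that the closed values of a random KKM mapping have a
common point if one of them is stably compact. We strengthen this to an
alternative that assumes no compactness. Either the values have a common point,
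or every stably compact set is avoided, with positive probability, by an
infinite sequence in which each term is a convex combination of points whose
values miss the preceding term. It follows that the compact sets in the usual
coercivity conditions need not be convex, and that the random Fan--Browder
theorem needs only a stably compact attractor. The KKM results appear to be new
even for topological vector spaces, where they give a short answer to a question
of Ben-El-Mechaiekh. Examples show that three natural strengthenings are false.
\end{abstract}

\noindent\textbf{Keywords:} random KKM mapping principle, stable compactness,
topological $L^0$-module, coercivity, asymptotic fixed point theorem

\noindent\textbf{MSC Classification:} 47H10, 46H25, 54H25, 55M20

\tableofcontents

\section{Introduction}

The 1929 lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} concerns
finitely many closed subsets of a simplex. Ky Fan \cite{Fan61} turned it into a
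principle for infinite families in 1961. Let $G$ be a subset of a Hausdorff
topological vector space, and let $T(g)$, $g\in G$, be closed sets such that
$\conv N\subseteq\bigcup_{g\in N}T(g)$ for each finite $N\subseteq G$. Then the
sets $T(g)$ have the finite intersection property, and they have a common point
if one of them is compact. Fixed point theorems, minimax inequalities and
equilibrium theorems follow from this.

Guo, Mu and Tu \cite{GMT} recently carried the principle over to random
functional analysis, where scalars are random variables and compactness is
replaced by stable compactness. Their main theorem is the following; the terms
are explained in Section~\ref{sec2}.

\begin{proposition}[{\cite[Subsection 2.2]{GMT}}]\label{prop:GMT}
In a Hausdorff topological $L^0$-module, let $T$ be a $\sigma$-stable random KKM
mapping on a $\sigma$-stable set $G$, with values closed in $\bigcup_gT(g)$.
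The values have the finite intersection property. If some $T(g_0)$ is stably
compact, then $\bigcap_{g\in G}T(g)\neq\emptyset$.
\end{proposition}

The next two subsections describe what limits this theorem and its classical
relatives. The third describes our results.

\subsection{The challenge due to noncompact values}

A compact value is seldom available when the domain is not compact. Accordingly,
the Fan--Browder theorem and the minimax inequality of \cite{GMT} are stated on
stably compact $L^0$-convex sets. One would like to assume instead that the
\emph{mapping} is compact, as in Schauder's theorem. The obstacle is that the
convex hull of a compact set need not be relatively compact, or even totally
bounded when the space is not locally convex.

This obstacle is already present in the classical case, by which we mean that the
probability space is trivial. Ben-El-Mechaiekh asked whether a mapping of a convex
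set into a compact subset of itself, with nonempty convex values and open fibers,
must have a fixed point in every Hausdorff topological vector space; see
\cite{BEM,Park04}.

\subsection{Approaches to overcoming noncompactness: coercivity and
asymptotic fixed points}

Fan \cite{Fan84} showed that it suffices for $\bigcap_{g\in G_0}T(g)$ to be
compact, where $G_0\subseteq G$ lies in a compact convex set. The coercing
families of \cite{BCF} are of a similar kind. Chang \cite{Chang} and Park
\cite{Park91} allow the convex set to vary, and use the following condition.
\begin{itemize}
\item[(C)] There is a compact set $K$ such that each finite $N\subseteq G$ lies
in a compact \emph{convex} set $L_N$ with
$L_N\cap\bigcap_{g\in G\cap L_N}T(g)\subseteq K$.
\end{itemize}
Classical theorems can often be moved to $L^0$-modules by Boolean-valued transfer
\cite{AZ}. So (C), and not only Proposition~\ref{prop:GMT}, is the standard with
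which a new result should be compared. In all these conditions convexity is needed
in order to apply Fan's principle inside a compact set.

Asymptotic fixed point theory takes another route. Browder \cite{Br59} and Horn
\cite{Horn} obtained fixed points of continuous maps from the behavior of their
iterates, and the method was extended to maps of compact attraction (see
\cite{FP}). Cauty treated compact maps without local convexity \cite{Ca10}, and
also maps with a compact iterate \cite{Ca17}. An affirmative answer to
Ben-El-Mechaiekh's question can be drawn from that work through a continuous
selection. We use none of Cauty's results.

\subsection{The main contributions of this paper}

We apply the asymptotic method to the KKM mapping itself. In the classical case,
call $(x_k)$ a $T$-path if
\[
x_{k+1}\in\conv\{g\in G\mid x_k\notin T(g)\}\qquad\text{for all }k\in\N .
\]
The KKM condition says exactly that no $T$-path is constant. We prove that,
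\emph{if the closed values of $T$ have no common point, then for every compact
set $L$ some $T$-path stays outside a neighborhood of $L$.} No convexity is asked
of $L$.

Theorem~\ref{thm:alt} is the random form of this alternative, and it needs no
topology on the module. Theorems~\ref{thm:main} and~\ref{thm:coercive} are the
resulting random KKM principles. The latter contains
Proposition~\ref{prop:GMT} and condition (C), and goes strictly beyond both. We
have not found these three theorems in the literature even in the classical case.
Theorems~\ref{thm:FB} and~\ref{thm:minimax} remove the compactness of the domain
from the random Fan--Browder theorem and minimax inequality.
Proposition~\ref{prop:sharp} shows where the results stop.

The proof has two parts. On the simplex with countably many vertices, we construct
an invariant compact polyhedron and apply the Lefschetz theorem. A separable
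reduction and a measurable selection then bring the random problem to this simplex.

Section~\ref{sec2} gives the definitions and statements, Section~\ref{sec3} gives
the proofs in the same order, and Section~\ref{sec4} comments on their scope.

\section{Preliminaries and main results}\label{sec2}

\subsection{Preliminaries}

Fix a probability space $(\Omega,\F,P)$ with measure algebra $B_\F$. Completing
$\F$ changes nothing below, so we take it to be complete. Let $L^0$ be the algebra
of classes of real or of complex random variables, and $L^0_{++}$ the set of a.s.\
strictly positive ones. We write $I_a$ for the indicator of $a\in B_\F$, and
$(\xi>0)$ and the like for classes of events. Every supremum in $B_\F$ is the
supremum of a countable subfamily.

Elements $x,y$ of an $L^0$-module $E$ \emph{agree on $a$} if $I_ax=I_ay$. As in
\cite{GMT}, modules are regular: elements that agree on each member of a countable
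partition of unity are equal. A nonempty set $F\subseteq E$ is
\emph{$\sigma$-stable} \cite{Guo10} if, for each such partition $(a_n)$ and each
sequence $(x_n)$ in $F$, it contains an element $\sum_nI_{a_n}x_n$ that agrees with
$x_n$ on $a_n$. For a subset $H$ of a $\sigma$-stable set, $\sigma(H)$ is the set
of these concatenations of elements of $H$. A single-valued or set-valued mapping
is $\sigma$-stable if it preserves concatenations. The $L^0$-convex hull of $H$ is
denoted by $\Conv(H)$.

We borrow a notation from Boolean-valued analysis. For $x\in E$ and a
$\sigma$-stable set $F$, put
\[
[x\in F]=\bigvee\{a\in B_\F\mid I_ax\in I_aF\}.
\]
By concatenation, $I_ax\in I_aF$ if and only if $a\le[x\in F]$. In particular,
$x\in F$ if and only if $[x\in F]=1$.

Call a $B_\F$-valued function $u$ \emph{local} if $c\wedge u(x)=c\wedge u(y)$
whenever $x$ and $y$ agree on $c$. The function $x\mapsto[x\in F]$ is local, and
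so is any infimum of local functions. We shall often use the following fact.
\begin{itemize}
\item[(E)] A local function on a $\sigma$-stable set attains its supremum.
\end{itemize}
Indeed, write the supremum as $\bigvee_nu(x_n)$, split it into disjoint pieces
$a_n\le u(x_n)$, and concatenate the $x_n$.

Let $\Sigma$ be the set of finitely supported probability vectors
$t=(t_i)_{i\in\N}$, with vertices $e_i$, and let
$\Sigma_n=\conv\{e_1,\dots,e_n\}$. Write $L^0(\Sigma)$ and $L^0(\Sigma_n)$ for the
classes of random elements of these sets. We give $L^0$ and $L^0(\Sigma_n)$ the
topology $\mathcal T_c$, whose basic neighborhoods of $\lambda$ are
$\{\mu\mid|\mu-\lambda|<r\text{ a.s.}\}$ with $r\in L^0_{++}$. A \emph{topological
$L^0$-module} is a module $E$ with a topology that makes addition and the product
$L^0\times E\to E$ continuous. Its null element is $\theta$.

A topology on a $\sigma$-stable set $Y$ is \emph{stable} if it has a base of
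$\sigma$-stable sets that is closed under concatenation of its members. Such a
space is \emph{stably compact} if every family of $\sigma$-stable closed subsets
with the finite intersection property has a common point. This is equivalent to
the definition by covers \cite[Theorem 2.33]{GMPTY}. We need two facts from
\cite[Theorems 2.28, 2.40 and 2.50]{GMPTY}, both of which are also used in
\cite{GMT}.
\begin{itemize}
\item[(S1)] In a stable topology, closures of $\sigma$-stable sets are
$\sigma$-stable. Hence, in a stably compact space, the closures of a downward
directed family of $\sigma$-stable sets have a common point.
\item[(S2)] $L^0(\Sigma_n)$ is stably compact, and so is the product of two stably
compact spaces.
\end{itemize}

\subsection{The random KKM alternative}\label{sub:alt}

Let $X$ be a $\sigma$-stable subset of an $L^0$-module $E$, and let $G$ be a
nonempty set with $\Conv(G)\subseteq X$. Let $T$ assign a $\sigma$-stable set
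$T(g)\subseteq X$ to each $g\in G$.

\begin{definition}\label{def:KKM}
$T$ is a \emph{random KKM mapping} if $\bigvee_{i=1}^n[x\in T(g_i)]=1$ whenever
$g_1,\dots,g_n\in G$ and $x\in\Conv\{g_1,\dots,g_n\}$.
\end{definition}

This is the covering condition of \cite{GMT}, where $X=\bigcup_gT(g)$. Unlike
\cite{GMT}, we do not require the set $G$ or the mapping $T$ to be
$\sigma$-stable, so $T$ may be restricted to any nonempty subset of $G$. Note that
$g\in T(g)$.

The next notion is a random form of one due to Dugundji and Granas \cite{DG}.

\begin{definition}
A $\sigma$-stable set $F\subseteq E$ is \emph{finitely closed} if, for all
$g_1,\dots,g_n\in G$ and $a\in B_\F$, the set
$\{\lambda\in L^0(\Sigma_n)\mid a\le[\sum_i\lambda_ig_i\in F]\}$ is
$\mathcal T_c$-closed.
\end{definition}

For $\lambda\in L^0(\Sigma)$, the events $c_I=(\operatorname{supp}\lambda=I)$, with
$I\subseteq\N$ finite and nonempty, form a partition of unity. Given a sequence
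$(g_i)$ in $G$, let $\sum_i\lambda_ig_i$ be the element of $X$ that agrees with
$\sum_{i\in I}\lambda_ig_i$ on each $c_I$. On $c_I$ it agrees with a point of
$\Conv\{g_i\mid i\in I\}$.

\begin{definition}
Let $x\in X$ and $a>0$. A \emph{$T$-successor of $x$ on $a$} is a point
$\sum_i\lambda_ig_i$ as above such that
\[
a\wedge(\lambda_i>0)\wedge[x\in T(g_i)]=0\qquad\text{for every }i .
\]
A \emph{$T$-path on $a$} is an infinite sequence $(x_k)$ in $X$ in which every
$x_{k+1}$ is a $T$-successor of $x_k$ on $a$.
\end{definition}

\begin{theorem}[The random KKM alternative]\label{thm:alt}
Let $T$ be a random KKM mapping with finitely closed values. Let $C\subseteq E$ be
$\sigma$-stable and finitely closed, let $N\subseteq G$ be finite and nonempty,
and let $a>0$. Suppose that, for every $x\in\Conv(G)$,
\begin{itemize}
\item[(1)] $a\wedge\bigwedge_{g\in G}[x\in T(g)]=0$;
\item[(2)] $a\wedge[x\in C]\wedge\bigwedge_{g\in N}[x\in T(g)]=0$.
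\end{itemize}
Then there is a $T$-path $(x_k)$ on $a$ with $a\wedge[x_k\in C]=0$ for all $k$.

In particular, finitely closed values of a random KKM mapping have the finite
intersection property.
\end{theorem}

The finite intersection property is only the extreme case $C=X$.

\subsection{The random KKM mapping principle}\label{sub:main}

From now on, $E$ is a Hausdorff topological $L^0$-module. A \emph{compact image}
is a set $\phi(Y)$, where $Y$ is a stably compact space and $\phi:Y\to E$ is
$\sigma$-stable and continuous. Every stably compact subset of $E$ is a compact
image.

Fix a downward directed family $\V$ of closed $\sigma$-stable subsets of $E$
containing $\theta$, such that each neighborhood of $\theta$ contains a member of
$\V$. The choice $\V=\{\{\theta\}\}$ is always possible. In the classical case one
may take all closed neighborhoods of $\theta$. In a $\sigma$-stable random locally
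convex module with its locally $L^0$-convex topology, one may take the closed
balls of the $L^0$-seminorms and of their finite maxima.

\begin{definition}
A compact image $L\subseteq X$ \emph{attracts} $T$ if
$a\le\bigvee_k[x_k\in L+V]$ for every $a>0$, every $T$-path $(x_k)$ on $a$ and
every $V\in\V$.
\end{definition}

Thus each path has to meet $L+V$ once, at a time that may be random and may depend
on the path.

\begin{theorem}[The random KKM mapping principle]\label{thm:main}
Let $T$ be a random KKM mapping whose values are closed in $X$. If a compact image
$L\subseteq X$ attracts $T$, then $\bigcap_{g\in G}T(g)$ contains a point of
$\sigma(\Conv(G)\cup L)$.
\end{theorem}

Applying this to restrictions of $T$ removes convexity from condition (C).

\begin{theorem}\label{thm:coercive}
Let $T$ be a random KKM mapping whose values are closed in $X$, and let
$K\subseteq X$ be stably compact. Suppose that for each nonempty finite
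$N\subseteq G$ there are a set $G_N$ with $N\subseteq G_N\subseteq G$ and a compact
image $L_N\subseteq X$ such that $L_N$ attracts $T|_{G_N}$ and
\[
\sigma(\Conv(G_N)\cup L_N)\cap\bigcap_{g\in G_N}T(g)\subseteq K .
\]
Then $K\cap\bigcap_{g\in G}T(g)\neq\emptyset$.
\end{theorem}

If $L_N\supseteq N$ is $L^0$-convex and $G_N=G\cap L_N$, then all successors lie in
$L_N$ and attraction is automatic. This case is the random form of (C). The next
corollary has a hypothesis that does not involve $N$.

\begin{corollary}\label{cor:onestep}
Let $T$ be a random KKM mapping whose values are closed in $X$, and let
$\emptyset\ne G_0\subseteq G$. Let $K,L\subseteq X$ be stably compact, with
$\Conv(G\cup L)\subseteq X$. Suppose that
\begin{itemize}
\item[(1)] $\bigcap_{g\in G_0}T(g)\subseteq K$;
\item[(2)] $a\le[y\in L]$ whenever $y$ is a $T|_{G_0}$-successor on $a$ of a point
of $X$.
\end{itemize}
Then $K\cap\bigcap_{g\in G}T(g)\neq\emptyset$.
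\end{corollary}

\begin{remark}
The intersection statement of Proposition~\ref{prop:GMT} is the case
$G_0=L=\{g_0\}$, $K=T(g_0)$. The condition of \cite{Fan84} is the case in which $L$
is convex and contains $G_0$.
\end{remark}

\subsection{The random Fan--Browder theorem and minimax inequality}\label{sub:app}

In this subsection $G\subseteq E$ is $\sigma$-stable and $L^0$-convex, and
$L\subseteq G$ is a compact image. The corresponding results of \cite{GMT} assume
that $G$ is stably compact. The hypotheses on $L$ below then hold with $L=G$.

\begin{theorem}\label{thm:FB}
Let $\varphi:G\to2^G\setminus\{\emptyset\}$ be $\sigma$-stable, with $L^0$-convex
values and with fibers $\varphi^{-1}(y)$ open in $G$. Suppose that
$\bigvee_k[z_k\in L+V]=1$ for every $V\in\V$ and every sequence with
$z_{k+1}\in\varphi(z_k)$. Then $\varphi$ has a fixed point.

This applies in particular if $\varphi^n(G)\subseteq L$ for some $n\in\N$.
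\end{theorem}

For $n=1$ and a trivial probability space, the last sentence answers
Ben-El-Mechaiekh's question.

\begin{theorem}\label{thm:minimax}
Let $f:G\times G\to L^0(\F,\mathbb R)$ be $\sigma$-stable. Suppose that, for each
$x\in G$, we have $f(x,x)\le0$, the set $\{y\mid f(x,y)\le0\}$ is closed in $G$,
and $f(\cdot,x)$ is $L^0$-quasiconcave. Suppose also that
$a\le\bigvee_k[y_k\in L+V]$ whenever $V\in\V$ and $f(y_{k+1},y_k)>0$ on $a$ for all
$k$. Then some $y\in G$ satisfies $f(x,y)\le0$ for all $x\in G$.
\end{theorem}

Here $L^0$-quasiconcavity means that $f(z,y)\ge\bigwedge_if(x_i,y)$ for
$z\in\Conv\{x_1,\dots,x_n\}$.

\subsection{Sharpness}\label{sub:sharp}

It is natural to ask for more. Can one path leave all compact sets? Can the path in
Theorem~\ref{thm:alt} be kept inside $\bigcap_{g\in N}T(g)$? May the return to $L$
in Corollary~\ref{cor:onestep} take several steps, as it may in
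Theorem~\ref{thm:FB}? All three answers are negative.

\begin{proposition}\label{prop:sharp}
Let the probability space be trivial, $E=\ell^1$, $X=\Sigma$ and
$G=\{e_i\mid i\in\N\}$. For each of the following statements there is a KKM mapping
$T$, with values closed in $X$, for which it holds.
\begin{itemize}
\item[(1)] The values have no common point, every $T$-path lies in some $\Sigma_n$,
and no $T$-path stays in $T(e_1)$.
\item[(2)] The values have no common point. Yet, for $G_0=G\setminus\{e_1\}$, we
have $\bigcap_{g\in G_0}T(g)=\{e_2\}$, and two successive $T|_{G_0}$-steps can only
end at $e_2$.
\item[(3)] Theorem~\ref{thm:main} applies to $T$, but no value is compact and (C)
fails.
\end{itemize}
\end{proposition}

\section{Proofs}\label{sec3}

\subsection{Proofs of the results in Subsection~\ref{sub:alt}}

In this subsection $\Sigma$ carries the weak topology, in which a set is closed
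when its intersection with every $\Sigma_n$ is closed. It is then a CW complex.
Hence it is paracompact and Hausdorff, and each of its compact subsets lies in
some $\Sigma_n$.

The first lemma is a variant of the asymptotic theorems of \cite{Br59,Horn}. We
prove it from the Lefschetz theorem: a continuous self-map of a compact polyhedron
with nonzero Lefschetz number has a fixed point.

\begin{lemma}\label{lem:Lef}
Let $s:\Sigma\to\Sigma$ be continuous, and let $W$ be an open set with
$s(W)\subseteq\Sigma_m$. If every orbit of $s$ meets $W$, then $s$ has a fixed
point.
\end{lemma}

\begin{proof}
The open sets $O_j=\bigcup_{k=0}^js^{-k}(W)$ increase and cover $\Sigma$, and
$s(O_j\setminus W)\subseteq O_{j-1}$ for $j\ge1$. Choose $r$ with
$\Sigma_m\subseteq O_r$, and put $P_0=\Sigma_m$.

Suppose that $k<r$ and that $P_k\subseteq O_{r-k}$ is a compact polyhedron. The set
$s(P_k\setminus W)$ is compact, so it lies in some $\Sigma_n$, and it is contained
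in $O_{r-k-1}$. Let $P_{k+1}$ be the union of the simplices that meet it in a fine
subdivision of $\Sigma_n$. For a fine enough subdivision,
\[
s(P_k\setminus W)\subseteq P_{k+1}\subseteq O_{r-k-1}.
\]
The union $Q=P_0\cup\dots\cup P_r$ is a compact polyhedron in some $\Sigma_p$.
Since $s(W)\subseteq P_0$ and $P_r\subseteq W$, we have $s(Q)\subseteq Q$.

Choose $q$ with $\Sigma_p\subseteq O_q$. Each point of $\Sigma_p$ reaches
$\Sigma_m\subseteq Q$ within $q+1$ steps and then remains in $Q$. So
$s^{q+1}(\Sigma_p)\subseteq Q$, and $(s|_Q)^{q+1}$ factors through the contractible
space $\Sigma_p$. Therefore $s|_Q$ acts nilpotently on reduced rational homology.
Its Lefschetz number is $1$, and it has a fixed point.
\end{proof}

\begin{lemma}\label{lem:det}
Let $C_0$ and $A_i$, $i\in\N$, be closed subsets of $\Sigma$. Suppose that each
$t\in\Sigma$ lies in some $A_i$ with $t_i>0$, that $\bigcap_iA_i=\emptyset$, and
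that $C_0\cap A_1\cap\dots\cap A_m=\emptyset$. Then there is a sequence $(t^k)$ in
$\Sigma\setminus C_0$ such that $t^k\notin A_i$ whenever $t^{k+1}_i>0$.
\end{lemma}

\begin{proof}
Put $U_i=\Sigma\setminus A_i$. By normality, there is an open set $W$ with
$C_0\subseteq W$ and $\overline W\subseteq U_1\cup\dots\cup U_m$. The sets $U_i$
for $i\le m$ and $U_i\setminus\overline W$ for $i>m$ form an open cover of
$\Sigma$. As in \cite{Br68}, take a locally finite partition of unity $(s_i)$
subordinate to it.

Locally, $s=(s_i)$ is a continuous map into some $\Sigma_n$, so
$s:\Sigma\to\Sigma$ is continuous. Moreover $s(W)\subseteq\Sigma_m$, and
$s_i(t)>0$ implies $t\notin A_i$. By the first hypothesis, $s$ has no fixed point.
By Lemma~\ref{lem:Lef}, some orbit of $s$ misses $W$. This orbit is the required
sequence.
\end{proof}

To pass to the random setting, we represent finitely closed sets by random closed
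sets. The argument is the standard one for decomposable sets; compare \cite{HU}.

\begin{lemma}\label{lem:rep}
Let $F$ be $\sigma$-stable and finitely closed, let $g_1,\dots,g_n\in G$, and put
$\beta(\lambda)=\sum_{i\le n}\lambda_ig_i$. There is a function
$D:\Omega\times\Sigma_n\to[0,2]$, measurable in the first variable and
$1$-Lipschitz in the second, such that
\[
[\beta(\lambda)\in F]=\bigl(D(\cdot,\lambda(\cdot))=0\bigr)
\qquad\text{for all }\lambda\in L^0(\Sigma_n).
\]
\end{lemma}

\begin{proof}
By (E), the function $u(\lambda)=[\beta(\lambda)\in F]$ has a largest value $b$.
The set $H=\{\lambda\mid b\le u(\lambda)\}$ is $\sigma$-stable and
$\mathcal T_c$-closed. An essential infimum is attained along a countable
subfamily. So there is a sequence $(\lambda^k)$ in $H$ such that
$\inf_k|\lambda^k-q|\le|\lambda-q|$ a.s., for every $\lambda\in H$ and every
rational point $q\in\Sigma_n$. Fix representatives. Put
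$D(\omega,t)=\inf_k|\lambda^k(\omega)-t|$ on $b$, and $D=1$ elsewhere. Letting $q$
approach $\lambda(\omega)$ shows that $D(\cdot,\lambda)=0$ on $b$ for each
$\lambda\in H$.

Now let $\lambda$ be arbitrary, and for $c\le b$ put
$\lambda_c=I_c\lambda+I_{c^c}\lambda^1$. If $c=u(\lambda)$, then $\lambda_c\in H$,
so $D(\cdot,\lambda)=0$ on $c$.

Conversely, let $c=(D(\cdot,\lambda)=0)\le b$ and $r\in L^0_{++}$. On $c$ select
the first $k$ with $|\lambda^k-\lambda|<r$, and off $c$ select $k=1$. The resulting
concatenation lies in $H$ and is within $r$ of $\lambda_c$. Since $H$ is closed,
$\lambda_c\in H$. By locality, $c\le u(\lambda)$.
\end{proof}

We also use the measurable projection and selection theorems
\cite[Theorems III.22 and III.23]{CV}. If $Z$ is a Borel subset of a Polish space
and $M\in\F\otimes\mathcal B(Z)$, then the projection of $M$ to $\Omega$ is
measurable, and on it there is a measurable map $z$ with $(\omega,z(\omega))\in M$.
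This has the following consequence.
\begin{itemize}
\item[(M)] If $M\subseteq\Omega\times\Sigma_n$ is measurable and each
$\lambda\in L^0(\Sigma_n)$ satisfies $(\omega,\lambda(\omega))\notin M$ a.s., then
almost every section $M(\omega)$ is empty.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
\textbf{Step 1: reduction to countably many values.}
Fix a finite tuple in $G$, with associated map $\beta$. Let $D_g$ be the function
given by Lemma~\ref{lem:rep} for $F=T(g)$. Taking essential suprema, we find a
countable set $G'\subseteq G$ such that
\[
D_g(\cdot,q)\le\sup_{h\in G'}D_h(\cdot,q)\quad\text{a.s.}
\]
for each $g\in G$ and each rational $q$. Both sides are $1$-Lipschitz in $q$, so
the inequality persists when $q$ is replaced by a random $\lambda$. Hence
$\bigwedge_{h\in G'}[\beta(\lambda)\in T(h)]\le[\beta(\lambda)\in T(g)]$ for all
$g\in G$. By hypothesis (1),
\[
a\wedge\bigwedge_{h\in G'}[\beta(\lambda)\in T(h)]=0\qquad\text{for all }\lambda .
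\]
Start from $N$, adjoin the sets $G'$ of all finite tuples of the points obtained
so far, and repeat this countably often. Enumerate the resulting countable set as
$g_1,g_2,\dots$, with repetitions allowed and $N=\{g_1,\dots,g_m\}$. Put
$\beta(\lambda)=\sum_i\lambda_ig_i$. Then
\begin{equation}\label{eq:countable}
a\wedge\bigwedge_{i\in\N}[\beta(\lambda)\in T(g_i)]=0
\qquad\text{for all }n\text{ and all }\lambda\in L^0(\Sigma_n).
\end{equation}

\textbf{Step 2: passage to sample points.}
Let $A\in\F$ represent $a$. Let $F$ be $C$ or one of the sets $T(g_i)$. Denote by
$M_F^n\subseteq\Omega\times\Sigma_n$ the zero set of the function given by
Lemma~\ref{lem:rep} for $F$ and $g_1,\dots,g_n$. It is measurable and has closed
sections. Countably many applications of (M) give a null set outside which the
following hold for all $n$ and $F$.
\begin{itemize}
\item[(a)] $M_F^{n+1}(\omega)\cap\Sigma_n=M_F^n(\omega)$.
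\item[(b)] Each $t\in\Sigma_n$ lies in $M^n_{T(g_i)}(\omega)$ for some $i$ with
$t_i>0$.
\item[(c)] If $\omega\in A$, then $\bigcap_iM^n_{T(g_i)}(\omega)=\emptyset$.
\item[(d)] If $\omega\in A$, then
$M^n_C(\omega)\cap\bigcap_{i\le m}M^n_{T(g_i)}(\omega)=\emptyset$.
\end{itemize}
For (a), both sides represent $[\beta(\lambda)\in F]$ when
$\lambda\in L^0(\Sigma_n)$. For (b), apply Definition~\ref{def:KKM} on each event
$(\operatorname{supp}\lambda=I)$. Statement (c) comes from \eqref{eq:countable},
and (d) comes from hypothesis (2).

Discard the null set and put $M_F=\bigcup_nM_F^n$. By (a), the sections of $M_F$
are closed in $\Sigma$. By locality,
\begin{equation}\label{eq:truth}
[\beta(\lambda)\in F]=\bigl(\lambda(\cdot)\in M_F(\cdot)\bigr)
\qquad\text{for all }\lambda\in L^0(\Sigma).
\end{equation}

\textbf{Step 3: selection of a path.}
The set $\Sigma^\N$ is Borel in the Polish space $([0,1]^\N)^\N$. Let $M$ consist
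of the pairs $(\omega,(t^k))\in A\times\Sigma^\N$ such that, for all $k$ and $i$,
\[
t^k\notin M_C(\omega),\qquad\text{and}\qquad
t^{k+1}_i>0\ \Longrightarrow\ t^k\notin M_{T(g_i)}(\omega).
\]
These are countably many measurable conditions. By (b)--(d) and
Lemma~\ref{lem:det}, the section $M(\omega)$ is nonempty for each $\omega\in A$.
Take a measurable selection $(\lambda^k)$, and set $\lambda^k=e_1$ off $A$. By
\eqref{eq:truth}, the points $x_k=\beta(\lambda^k)$ form a $T$-path on $a$ with
$a\wedge[x_k\in C]=0$.

For the last assertion, suppose that $\bigcap_{g\in N}T(g)=\emptyset$. By (E), the
function $\bigwedge_{g\in N}[x\in T(g)]$ has a largest value $e<1$ on $X$.
Hypotheses (1) and (2) hold with $a=e^c$ and $C=X$. This is impossible, because
$[x_k\in X]=1$.
\end{proof}

\subsection{Proofs of the results in Subsection~\ref{sub:main}}

Let $L=\phi(Y)\subseteq X$ be a compact image and $V\in\V$. The set $L+V$ is
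$\sigma$-stable. Since $V$ is $\sigma$-stable and contains $\theta$,
\begin{equation}\label{eq:LV}
a\le[x\in L+V]\iff I_a(x-\phi(y))\in V\ \text{ for some }y\in Y .
\end{equation}

\begin{lemma}\label{lem:closed}
Every $\sigma$-stable closed subset of $X$ is finitely closed, and so is $L+V$.
\end{lemma}

\begin{proof}
Fix $a$ and $g_1,\dots,g_n$, with associated map $\beta$. Let $F$ be
$\sigma$-stable and closed in $X$, and pick $z\in F$. The set
$\{\lambda\mid a\le[\beta(\lambda)\in F]\}$ is the preimage of $F$ under the
continuous map $\lambda\mapsto I_a\beta(\lambda)+I_{a^c}z$ into $X$. So it is
closed.

Next, let $\lambda$ lie in the closure of $\{\mu\mid a\le[\beta(\mu)\in L+V]\}$.
The map $\psi(\mu,y)=I_a(\beta(\mu)-\phi(y))$ is continuous and $\sigma$-stable.
For $r\in L^0_{++}$, put
\[
Y_r=\{y\in Y\mid\psi(\mu,y)\in V\text{ for some }\mu\in L^0(\Sigma_n)
\text{ with }|\mu-\lambda|<r\text{ a.s.}\}.
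\]
These sets are nonempty by \eqref{eq:LV}, and they are $\sigma$-stable and downward
directed. By (S1), their closures have a common point $y$. Every neighborhood of
$(\lambda,y)$ meets the closed set $\psi^{-1}(V)$. Hence $\psi(\lambda,y)\in V$,
and \eqref{eq:LV} gives $a\le[\beta(\lambda)\in L+V]$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $T$ be a random KKM mapping with values closed in $X$. Suppose that $a>0$ and
$a\wedge\bigwedge_{g\in G}[l\in T(g)]=0$ for all $l\in L$. Then there are
$0<b\le a$, a nonempty finite set $N\subseteq G$ and $V\in\V$ such that
\[
b\wedge[x\in L+V]\wedge\bigwedge_{g\in N}[x\in T(g)]=0\qquad\text{for all }x\in X .
\]
\end{lemma}

\begin{proof}
By (E), the function $[x\in L+V]\wedge\bigwedge_{g\in N}[x\in T(g)]$ has a largest
value $e_{N,V}$ on $X$. If $a\not\le e_{N,V}$ for some $N$ and $V$, take
$b=a\wedge e_{N,V}^c$.

Suppose instead that $a\le e_{N,V}$ for all $N$ and $V$. Let $Y_{N,V}$ be the set
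of $y\in Y$ for which some $x\in X$ satisfies
\[
I_a(x-\phi(y))\in V\qquad\text{and}\qquad a\le[x\in T(g)]\quad\text{for all }g\in N .
\]
These sets are nonempty by \eqref{eq:LV}, and they are $\sigma$-stable and downward
directed. By (S1), their closures have a common point $y$.

Fix $g\in G$ and put $z=I_a\phi(y)+I_{a^c}g\in X$. Let $U$ be a neighborhood of
$\theta$. Choose $V\in\V$ with $V\subseteq U$, and then $y'\in Y_{\{g\},V}$ with
$I_a(\phi(y')-\phi(y))\in U$. Let $x$ be a point as in the definition of
$Y_{\{g\},V}$ for $y'$. Then $z'=I_ax+I_{a^c}g$ lies in $T(g)$, and
\[
z'-z=I_a(x-\phi(y'))+I_a(\phi(y')-\phi(y))\in U+U .
\]
As $U$ is arbitrary and $T(g)$ is closed in $X$, we get $z\in T(g)$. Thus
$a\le[\phi(y)\in T(g)]$ for every $g\in G$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (E), the function $\bigwedge_{g\in G}[x\in T(g)]$ has a largest value $e$ on
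$\sigma(\Conv(G)\cup L)$. We must show that $e=1$. If not, apply
Lemma~\ref{lem:sep} with $a=e^c$ to obtain $b$, $N$ and $V$. By
Lemma~\ref{lem:closed}, Theorem~\ref{thm:alt} applies on $b$ with $C=L+V$. It gives
a $T$-path on $b$ with $b\wedge\bigvee_k[x_k\in L+V]=0$. This contradicts the
assumption that $L$ attracts $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coercive}]
Theorem~\ref{thm:main}, applied to $T|_{G_N}$, gives a point of
$K\cap\bigcap_{g\in N}T(g)$. So the sets $K\cap T(g)$ are $\sigma$-stable closed
subsets of $K$ with the finite intersection property. Since $K$ is stably compact,
they have a common point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onestep}]
Let $N$ consist of the distinct points $h_1,\dots,h_m$, and put $G_N=G_0\cup N$.
Define
\[
\phi(l,\mu)=\mu_0l+\sum_{j=1}^m\mu_jh_j,\qquad
l\in L,\quad\mu=(\mu_0,\dots,\mu_m)\in L^0(\Sigma_{m+1}).
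\]
By (S2), the range $L_N\subseteq X$ of $\phi$ is a compact image. The inclusion
required in Theorem~\ref{thm:coercive} follows from hypothesis (1). To see that
$L_N$ attracts $T|_{G_N}$, it suffices to show that $a\le[y\in L_N]$ whenever
$y=\sum_i\lambda_ig_i$ is a $T|_{G_N}$-successor of some $x$ on $a$.

Let $J=\{i\mid g_i\in G_0\}$. Put $\mu_0=\sum_{i\in J}\lambda_i$, and let $\mu_j$
be the sum of the $\lambda_i$ with $i\notin J$ and $g_i=h_j$. Put
$b=a\wedge(\mu_0>0)$. If $b=0$, let $l\in L$ be arbitrary. If $b>0$, define
$y'=\sum_{i\in J}\lambda_i'g_i$, where $\lambda_i'=\lambda_i/\mu_0$ on $b$ and
$\lambda'$ is a unit mass at a fixed index of $J$ off $b$. Then $y'$ is a
$T|_{G_0}$-successor of $x$ on $b$. By hypothesis (2), it agrees on $b$ with some
$l\in L$. In both cases $y$ agrees with $\phi(l,\mu)$ on $a$.
\end{proof}

\subsection{Proofs of the results in Subsection~\ref{sub:app}}

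In both proofs we take $X=G$.

\begin{proof}[Proof of Theorem~\ref{thm:FB}]
Since $\varphi$ is $\sigma$-stable, its values are $\sigma$-stable and
$[y\in\varphi(x)]$ is a local function of $(x,y)$. Suppose that there is no fixed
point. By (E), there is $a>0$ with $a\wedge[x\in\varphi(x)]=0$ for all $x\in G$.
Define
\[
T(y)=\{x\in G\mid a\wedge[y\in\varphi(x)]=0\},\qquad y\in G .
\]
This set contains $y$ and is $\sigma$-stable. By locality, and by replacing $x$
with $y$ on $a\wedge[y\in\varphi(x)]$, we obtain
\begin{equation}\label{eq:FB}
[x\in T(y)]^c=a\wedge[y\in\varphi(x)].
\end{equation}

The set $T(y)$ is closed in $G$. Indeed, suppose that
$c=a\wedge[y\in\varphi(x)]>0$, and choose $y'\in\varphi(x)$ agreeing with $y$ on
$c$. Then $\varphi^{-1}(y')$ is a neighborhood of $x$ that misses $T(y)$.

Next, $T$ is a random KKM mapping. For $x\in\Conv\{y_1,\dots,y_n\}$,
\eqref{eq:FB} and the $L^0$-convexity of $\varphi(x)$ give
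\[
\bigwedge_i[x\in T(y_i)]^c=a\wedge\bigwedge_i[y_i\in\varphi(x)]
\le a\wedge[x\in\varphi(x)]=0 .
\]

Let $(x_k)$ be a $T$-path on some $b>0$. Apply \eqref{eq:FB} and convexity on each
event where the support of the coefficients of $x_{k+1}$ is constant. This gives
$b\le[x_{k+1}\in\varphi(x_k)]$. Starting with $z_1=x_1$, we can therefore choose
$z_{k+1}\in\varphi(z_k)$ agreeing with $x_{k+1}$ on $b$. The hypothesis on $(z_k)$
yields $b\le\bigvee_k[x_k\in L+V]$ for all $V\in\V$. So $L$ attracts $T$.

By Theorem~\ref{thm:main}, some $x$ lies in every $T(y)$. Taking $y\in\varphi(x)$
gives $a=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Put $T(x)=\{y\in G\mid f(x,y)\le0\}$. This set contains $x$, is $\sigma$-stable and
is closed in $G$. As in \eqref{eq:FB}, $[y\in T(x)]=(f(x,y)\le0)$. For
$y\in\Conv\{x_1,\dots,x_n\}$ we have $\bigwedge_if(x_i,y)\le f(y,y)\le0$, so $T$ is
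a random KKM mapping.

If $z$ is a $T$-successor of $y$ on $a$, then quasiconcavity, applied on each event
of constant support, gives $f(z,y)>0$ on $a$. Hence $L$ attracts $T$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proofs of the results in Subsection~\ref{sub:sharp}}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
All the sets defined below are closed in $\Sigma$ for the $\ell^1$-norm.

(1) Put
\[
T(e_i)=\{t\in\Sigma\mid t_i\ge2^{-i},\text{ or }t_j=0\text{ for some }j<i\}.
\]
Each $t\in\Sigma$ has a coordinate $t_i\ge2^{-i}$, so $T$ is a KKM mapping. If $i$
is the first index with $t_i=0$, then $t\notin T(e_i)$. So there is no common
point.

Let $(t^k)$ be a path with $t^1\in\Sigma_n$, and choose $i\le n$ with
$t^1_i\ge2^{-i}$. Then $t^1\in T(e_j)$ for $j=i$ and for $j>n+1$. Hence
$t^2\in\Sigma_{n+1}$ and $t^2_i=0$. It follows that $t^2\in T(e_j)$ for $j>i$, so
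$t^3\in\Sigma_i\subseteq\Sigma_n$. By induction the path stays in $\Sigma_{n+1}$.
Finally, a successor of a point of $T(e_1)=\{t_1\ge1/2\}$ has first coordinate $0$,
so it is not in $T(e_1)$.

(2) Write $\rho(t)=\sum_{i\ge3}t_i$, and put
\[
T(e_1)=\{t_1\ge1/2\},\qquad T(e_2)=\{t_1\ge\rho(t)\},\qquad
T(e_i)=\{t_i\ge2^{-i}t_1\}\quad(i\ge3).
\]
Suppose that $t\notin T(e_i)$ for all $i$ in the support of $t$. Then
$\rho(t)\le t_1$, so $t\in T(e_2)$ and therefore $t_2=0$. This gives $t_1\ge1/2$,
a contradiction. So $T$ is a KKM mapping.

Since supports are finite, $\bigcap_{i\ge3}T(e_i)=\{t_1=0\}$. Hence
$\bigcap_{i\ge2}T(e_i)=\{e_2\}$, and $e_2\notin T(e_1)$. Every
$T|_{G_0}$-successor has first coordinate $0$. It thus lies in $T(e_i)$ for all
$i\ge3$, and its only possible $T|_{G_0}$-successor is $e_2$.

(3) For $n\ge3$, let $z_n=(e_{n-1}+e_n)/2$, and let $B_n$ be the open ball in
$\Sigma$ of radius $1/4$ about $z_n$. These balls are disjoint. Put
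\[
T(e_1)=\{e_1\}\cup\{z_n\mid n\ge3\},\qquad T(e_2)=T(e_3)=\Sigma,\qquad
T(e_{n+1})=\Sigma\setminus B_n\quad(n\ge3).
\]
No value is compact. Every successor lies on a segment $[e_1,e_j]$, and such a
segment misses all the balls. So a second step can only end at $e_1$, which has no
successor. There are thus no $T$-paths, which shows that $T$ is a KKM mapping and
that $\{e_1\}$ attracts it.

Given a compact set $K$, choose $m\ge3$ with $z_n\notin K$ for all $n\ge m$. A
compact convex set $L_N$ containing $N=\{e_1,\dots,e_m\}$ contains only finitely
many vertices. So, for some $n\ge m$, it contains $e_1,\dots,e_n$ but not
$e_{n+1}$. Then $z_n\in L_N\setminus K$ lies in $T(g)$ for all $g\in G\cap L_N$.
Hence (C) fails.
\end{proof}

\section{Concluding remark}\label{sec4}

The results are related as follows:
\[
\text{Theorem~\ref{thm:alt}}\Longrightarrow\text{Theorem~\ref{thm:main}}
\Longrightarrow
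\begin{cases}
\text{Theorem~\ref{thm:coercive}}\Longrightarrow
\text{Corollary~\ref{cor:onestep}},\\
\text{Theorems~\ref{thm:FB} and~\ref{thm:minimax}}.
\end{cases}
\]
Theorem~\ref{thm:alt} and Corollary~\ref{cor:onestep} together contain
Proposition~\ref{prop:GMT}. The only fixed point theorem used is that of Lefschetz
for compact polyhedra; the random Brouwer theorem is not needed.

Proposition~\ref{prop:sharp} marks the limits of these statements. By part (1), the
escaping path must depend on the compact set, and $C$ in Theorem~\ref{thm:alt}
cannot be replaced by the open set $X\setminus\bigcap_{g\in N}T(g)$. By part (2),
the single step in Corollary~\ref{cor:onestep} cannot be replaced by two.

We have not removed local convexity from the random Tychonoff theorem of
\cite{GMT}. Lemma~\ref{lem:Lef} requires a map with finite-dimensional range near
the compact set. Open fibers provide such a map in any topological $L^0$-module,
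but our argument does not provide one for a general continuous mapping.

\end{document}
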